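# Recombination-protected quantum sensing with spin pairs in boron nitride nanotubes

Claude

*Autonomous unpublished manuscript*

## Abstract

Boron nitride nanotubes (BNNTs) host spin defects that detect radiofrequency (RF) fields and dissolved paramagnetic ions. These defects are attributed to metastable electron pairs, and the singlet recombination that gives them optical contrast is also thought to restrict their coherent use. Here, we show theoretically that this trade-off can be removed. First, we derive an exact echo signal, valid for arbitrary pulses, in which singlet recombination acts only during the pulses. We then prove a lower bound on this remaining loss for every amplitude-limited pulse, and show that a three-segment pulse meets it within 0.7% for strong driving. With short pulses and slow spin relaxation, the echo gives the largest RF response of any control sequence. Finally, fast singlet recombination converts each spin flip into a fluorescence burst. If triplet recombination is slow and the bursts are detected, relaxometry of paramagnetic ions then reaches its ultimate quantum limit without microwaves. All results are derived within the spin-pair model and await experimental tests.

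## Main

Solid-state spins measure fields and chemical species at the nanoscale [1], and BNNTs place such spins in a porous host with an isotropic magnetic response [2]. Rizzato et al. [3] turned a BNNT mesh into a working sensor. They extended its coherence about 300-fold, detected RF signals at roughly 20 μT/√Hz, and sensed micromolar Gd³⁺. Their optically detected magnetic resonance (ODMR) contrast was only 0.3–0.4%.

The defects appear to be weakly coupled spin pairs, as in hexagonal boron nitride (hBN) [4,5]. Single pairs in hBN reach 60% contrast, so selecting them is an obvious route to better sensors. However, Robertson et al. [5] found that high contrast is associated with singlet lifetimes near 100 ns, which prevent the observation of Rabi oscillations. A recent proposal therefore uses these pairs as an incoherent population store for laser-threshold readout [6].

In this work, we show that rapidly recombining pairs can also be optimal coherent sensors. Two properties make this possible:

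1) The parallel states T₊ and T₋ have no singlet content. Their double-quantum coherence senses a field without being exposed to singlet recombination.

2) A spin flip takes a parallel pair into the recombining states, so the defect reports its own relaxation events.

Both properties have a history in spin chemistry. Double-quantum coherence has been studied in radical pairs [7,8], as have yield-detected echoes [9], spin locking [10] and relaxation-controlled recombination [11]. Our contribution is to determine how much of the protection survives finite pulses and to establish the optimality of the resulting sensors. We treat coherence extension, RF detection and ion detection in turn. Proofs are given in the Methods.

**Spin-pair model**

We follow the model of Ref. [5]. Light converts a fluorescent defect into a non-fluorescent pair of spins **S**₁ and **S**₂, and does not act on the pair once it has formed. With **S** = **S**₁ + **S**₂ and ħ = 1, the rotating-frame Hamiltonian is

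$$H=\delta_1S_{1z}+\delta_2S_{2z}+\gamma b(t)S_z+\Omega_x(t)S_x+\Omega_y(t)S_y+J\,\mathbf S_1\!\cdot\!\mathbf S_2+D(3S_{1z}S_{2z}-\mathbf S_1\!\cdot\!\mathbf S_2).\tag{1}$$

Here δ₁ and δ₂ are static detunings, b(t) is the signal, and J and D are the exchange and secular dipolar couplings. The microwave drive is the same for both spins.

Singlets and triplets recombine at rates k_S and k_T [12]. Each spin relaxes independently with Γ = 1/T₁:

$$\dot\rho=-i[H,\rho]-k_T\rho-\tfrac k2\{P_S,\rho\}+\tfrac\Gamma4\sum_{j=1,2}\sum_{a=x,y}(\sigma_a^j\rho\,\sigma_a^j-\rho).\tag{2}$$

P_S is the singlet projector and k = k_S − k_T > 0. We write Δ = (δ₁ − δ₂)/2 and

$$\lambda=k_T+\Gamma,$$

which is the rate at which a pair leaves T₊ or T₋.

The mean fluorescence is an affine function of tr(Mρ), where the readout operator satisfies 0 ≤ M ≤ 1. The initial state and M commute with S_z. Our reference case is M = P_±, the projector onto the parallel states, with ρ₀ = wP_±/2. Here w is the probability of having prepared a parallel pair.

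**Coherence extension beyond the singlet lifetime**

A coherence between a parallel and an antiparallel state decays by recombination at the rate k_T + k/4 when |Δ| ≫ k, |J|, |D|. The double-quantum coherence behaves differently. Between pulses, the operator E = |T₊⟩⟨T₋| evolves exactly as

$$E\;\to\;\exp\Big[-\lambda t-i\!\int_0^t(\delta_1+\delta_2+2\gamma b)\,dt'\Big]E.\tag{3}$$

Neither k, J, D nor Δ appears, so the pair separation and orientation do not enter through these parameters.

To isolate this coherence, we combine pathway selection [13] with phase randomization [14]. After a preparation pulse, we apply an even number N of identical refocusing pulses with independent, uniformly random phases φ_j. The readout pulse has the phase χ + 2Σ_j(−1)^jφ_j. We average the signals for χ, χ + π/2, χ + π and χ + 3π/2 with alternating signs.

Let T be the total free-evolution time. Let f(t) = ±1 change sign at each pulse, with ∫f dt = 0. We neglect the signal field during the pulses. The averaged signal is then exactly

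$$\mathcal S=2|A|\,|\mu|^N e^{-\lambda T}\cos(2\Phi-2\chi-\arg A),\qquad \Phi=\gamma\!\int\! f\,b\,dt .\tag{4}$$

The constant A describes preparation and readout. The number μ is the amplitude with which one pulse converts E into E†. **Singlet recombination therefore limits the echo duration only through the pulses.**

This loss is bounded uniformly in k. Consider any pulse of length t_p that inverts a resonant spin, and set v = (|δ₁| + |δ₂|)/2 + |D|. For all k and J,

$$1-|\mu|\le v^2t_p^2+(k_T+2\Gamma)t_p .\tag{5}$$

Some loss is unavoidable, because an inversion passes through T₀, which Δ couples to the singlet. To find the minimum, we take the weak-coupling case J = D = 0, omit λ, and set δ₁ = −δ₂ = Δ. The loss per pulse is then −ln|μ| = LΔ² + O(Δ⁴).

**Every inversion pulse with Rabi frequency at most Ω, whatever its length, shape or phase modulation, obeys**

$$L\ge\frac{\pi k}{2\Omega}\,\max\left\{\frac1{\Omega^2+3k^2/4},\ \frac1{2\Omega^2+k^2/2}\right\}.\tag{6}$$

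The bound also holds per inversion in any train whose inversions are at least 2π/Ω apart. Phase patterns such as XY8 cannot evade it.

Two simple pulses approach the bound. The first is the composite rotation 60°₋ₓ300°ₓ60°₋ₓ, known as short-CORPSE [15], and the second is the rectangular π pulse:

$$L_{\rm comp}\le\Big(\frac{11\pi}{12}-\frac{3\sqrt3}{4}\Big)\frac{k}{\Omega^3},\qquad L_{\rm rect}\le\frac{\pi}{k\Omega}.\tag{7}$$

For k ≪ Ω, the optimal coefficient of k/Ω³ thus lies between **1.5707 and 1.5808**. For k ≫ Ω, the rectangular pulse is asymptotically optimal. At every k, the better of the two is within a factor of 2.52 of the optimum.

With pulse spacing τ and k ≪ Ω, the singlet contribution to decoherence falls from k/4 to 1.58kΔ²/(Ω³τ). As an example, we take the 32 ns spacing of Ref. [3] and assume Δ/2π = 10 MHz and Ω/2π = 100 MHz. The contribution is then reduced about 320-fold. Ordinary pulse errors of order (Δ/Ω)⁴ are additional and can be comparable at these values.

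**Sensing of RF signals**

We now take b(t) = b cos ωt and place short pulses at its zero crossings. In the reference case, Eq. (4) becomes

$$\mathcal S=\tfrac w4\,e^{-\lambda T}\cos(2\Phi-2\chi),\tag{8}$$

with a suitable origin for χ.

The steepest response occurs at a readout phase of 45°. The usual 90° readout has zero slope. Moreover, the π/2-versus-3π/2 reference used for the echoes in Ref. [3] cancels this signal completely, because a global π rotation leaves P_± unchanged. Within the model, those echoes must arise from imperfect or partial excitation of the pairs. This is consistent with the empirical pulse calibration reported there.

The double-quantum echo leaves little room for improvement. Let ρ₀ ≤ w/2, and allow any readout 0 ≤ M ≤ 1. **For every Hamiltonian control sequence, including spin-selective and arbitrarily strong pulses,**

$$\big|\partial_b\,{\rm tr}[M\rho(T)]\big|\le\frac w2\,\gamma\,e^{-k_TT}\int_0^T|\cos\omega t|\,dt .\tag{9}$$

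Equation (8) attains this bound up to the factor e^{−ΓT}, for all k, J, D and Δ. The echo is exactly optimal when Γ = 0. The slope determines the sensitivity at fixed photon shot noise, so this result applies to low-contrast ensembles as well as to single emitters.

For a numerical comparison, we use the high-contrast parameter set adopted in Ref. [6]: k_S = 25 μs⁻¹, k_T = 2.5 μs⁻¹ and T₁ = 6 μs. After optimizing T, the echo reaches 94% of the maximum of Eq. (9). Its slope is about three times that of an ideal single-quantum echo on the same pair. When dead time dominates, this shortens the averaging time about tenfold. For Γ ≪ k_T, the gain in slope is (k_S/k_T + 3)/4 and grows without bound with the spin selectivity.

More is possible in the *fast-recombination limit*. In this limit, antiparallel pairs recombine, and the defect fluoresces and returns to T₊ or T₋, in a time negligible compared with 1/λ. If every such event is detected, the pair becomes an erasure qubit [17].

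Error detection, heralded restart and partial readout are established ways to improve quantum sensors [18–22]. In particular, Santos and Nimmrichter [21] optimize partial readout under heralded loss, and we do not claim that strategy as new. The point here is that recombination and global pulses supply every operation it needs. For ω ≫ λ, the protocol in the Methods gives the Fisher information rate

$$\frac Ft\to\frac8e\Big(\frac{2\gamma}\pi\Big)^2\frac1\lambda\approx\frac{1.19\,\gamma^2}{\lambda}.\tag{10}$$

No protocol can exceed 2γ²/λ, even with noiseless ancillas. The pair is therefore within a factor of 1.3 of the ultimate field sensitivity. For k_T = 0, Eq. (10) is four times the rate of two independent spins with the same T₁, ideal echoes and perfect readout.

**Sensing of paramagnetic ions**

Paramagnetic ions are detected through an increase in Γ. We assume that they act independently on the two spins and leave the optical rates unchanged. Any protocol of duration t then has Fisher information

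$$F_\Gamma\le t/\Gamma .\tag{11}$$

Limits of this kind are normally approached by rapid measurement and reset [27].

Conventional pulsed relaxometry, analyzed recently in Ref. [29], falls far short of this limit. With n₀ detected photons per readout and small contrast C, it collects at most a fraction n₀C²/e of the available information. For n₀ = 0.03 and C = 0.3, this is about 10⁻³.

A rapidly recombining pair performs the measurement and reset by itself. Under continuous light, it stays dark in T₊ or T₋ until a spin flips or the triplet recombines. It then emits a burst of photons and becomes dark again, as in electron shelving [28]. If a burst contains n detected photons on average, the fast-recombination limit gives

$$F_\Gamma=\frac{n}{1+n}\,\frac{t}{\Gamma+k_T}.\tag{12}$$

**For n ≫ 1 and k_T ≪ Γ, this equals the ultimate limit of Eq. (11).** No microwaves, optical pulses or feedback are required.

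Photon timing is not essential. Suppose that only antiparallel recombination is fast, so that the bright periods have finite length. Let p be the dark fraction and R the mean count rate. The total count alone then estimates Γ with asymptotic inverse variance

$$\frac1{{\rm Var}\,\hat\Gamma}=\frac t\lambda\,\frac{p^2}{2p+\lambda/R}.\tag{13}$$

This tends to t/(2λ) as p → 1 and R/λ → ∞. It also adds over identical unresolved emitters, so it applies to a mesh observed with one photodiode.

As an illustration, assume p = 0.4, R = 10⁵ s⁻¹, k_T ≪ Γ and 1/λ = 26 μs, the decay time measured in Ref. [3]. One pair then collects 13% of the ultimate information and resolves a 1.4% change in Γ within one second.

## Outlook

Singlet recombination need not restrict the coherent use of spin pairs. Its effect can be confined to the refocusing pulses, and we have located the minimum of that effect within 0.7% for strong driving. The resulting echo has an essentially optimal RF response, and the same recombination process permits relaxometry at the quantum limit. The relevant figure of merit for selecting defects is therefore the ratio k_S/k_T.

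These are predictions, and they do not establish a lower measured detection limit than that of Ref. [3]. Three conditions matter in practice:

- **Both spins must be driven.** The drive must cover the resonances of both partners.
- **Nuclear-spin noise remains.** For short pulses, fluctuating detunings multiply Eq. (4) by the average of exp[−i∫f(δ₁ + δ₂)dt]. This factor is independent of k but can be the dominant limitation. Our sensitivity comparisons omit it.
- **Equations (10) and (12) need high selectivity.** The parameter set of Ref. [6] has Γ/λ ≈ 0.06 and does not reach the relaxometry limit. Whether BNNTs contain pairs with k_T ≪ Γ ≪ k_S is open.

A first test needs only a change of phases in an existing experiment. The echo of Eq. (4) should vary with twice the readout phase, and its decay rate should be insensitive to k_S.

## Methods

### Double-quantum echo

**Free evolution.** T₊ and T₋ are eigenstates of the undriven Hamiltonian. They have equal exchange and dipolar energies, and their energy difference is δ₁ + δ₂ + 2γb. Also, P_S E = E P_S = 0. For either spin, σ_xEσ_x + σ_yEσ_y = 0, so relaxation contributes −ΓE. Equation (3) follows.

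**Pathway selection.** An operator X has coherence order q if [S_z, X] = qX. Free evolution conserves q. A pulse of phase φ that changes q into q′ contributes the factor e^{−i(q′−q)φ}.

Let q₀, …, q_N be the orders in the successive free intervals. The phase factor of this pathway is

$$\exp\Big\{iq_N\chi-i\sum_{j=1}^N\big[q_j-q_{j-1}-2(-1)^jq_N\big]\varphi_j\Big\}.$$

Averaging over the phases forces every square bracket to vanish. Summing these conditions for even N gives q₀ = q_N, and induction then gives q_j = (−1)^jq₀. The four-step average over χ retains only q₀ = ±2.

The orders +2 and −2 are spanned by E and E† alone. Let 𝒫 be the full propagator of a pulse at zero phase, and define μ = ⟨T₋|𝒫(E)|T₊⟩. Since 𝒫 preserves Hermiticity, the reverse amplitude is μ*. Each pair of pulses therefore contributes |μ|².

Static detunings cancel because ∫f dt = 0. Adding the two conjugate pathways gives Eq. (4).

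In the reference case, an ideal π/2 pulse creates a coefficient of E with magnitude w/4. The readout contributes magnitude 1/2. Hence |A| = w/8, which gives Eq. (8).

**Uniform pulse bound.** Let U be the propagator generated by H − ikP_S/2. Split off

$$V=\delta_1S_{1z}+\delta_2S_{2z}+D(3S_{1z}S_{2z}-\mathbf S_1\!\cdot\!\mathbf S_2),\qquad \|V\|\le v.$$

The remaining propagator U₀ is unitary on the triplet and takes T₊ to T₋ up to a phase. Both U and U₀ are contractions. The Dyson formula therefore gives, up to that phase,

$$\langle T_-|U|T_+\rangle=1-i\!\int\!\langle\psi_0(t)|V|\psi_0(t)\rangle\,dt+\varepsilon,\qquad|\varepsilon|\le v^2t_p^2/2,$$

where ψ₀ = U₀T₊. The integral is real, so the modulus is at least 1 − v²t_p²/2. The same holds for the reverse transition.

Relaxation can be represented by Pauli kicks at total rate Γ. The kick-free term contributes e^{−λt_p} times the product of one amplitude and the conjugate of the other. All other terms together have modulus at most Γt_p. This proves Eq. (5) for vt_p ≤ 1, and the inequality is trivial otherwise.

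### Minimum recombination loss

**Reduction to a curve.** We use the geometric description of pulse errors [16]. Define the Cartesian triplet states

$$T_x=(T_--T_+)/\sqrt2,\qquad T_y=i(T_-+T_+)/\sqrt2,\qquad T_z=T_0 .$$

A global rotation acts on them as an ordinary rotation matrix ℛ(t). Set **n**(t) = ℛ(t)ᵀ**e**_z. This unit vector moves from **e**_z to −**e**_z with speed at most Ω. We extend it as a constant outside the pulse and write **n**_⊥ for its xy component.

Starting from T₊, the unperturbed amplitude in T₀ is −(n_x + in_y)/√2. The term Δ(S₁z − S₂z) couples T₀ to the singlet with matrix element Δ. To first order, the singlet amplitude s therefore obeys |s|² = Δ²|**y**|²/2, where

$$\dot{\mathbf y}+\tfrac k2\mathbf y=\mathbf n_\perp,\qquad\mathbf y(-\infty)=0 .$$

Errors within the triplet have amplitude O(Δ²). The failure probability at order Δ² is thus the recombined fraction plus the singlet population left after the pulse. Together, these equal k∫|s|²dt over all times.

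Starting from T₋ gives the same value. Exchanging the spins shows that |μ| is even in Δ. Hence

$$L=\tfrac k2\|\mathbf y\|^2,$$

where ‖·‖ now denotes the L² norm in time.

**Lower bound.** Choose the time origin at an instant when n_z = 0, and set **e** = **n**(0). The speed limit implies

$$\mathbf n_\perp(t)\cdot\mathbf e\ge\cos\Omega t\qquad(|t|\le\pi/\Omega).$$

Let u ≥ 0 be a continuous, piecewise smooth function that vanishes outside this window. Integration by parts and the Cauchy–Schwarz inequality give

$$\int u\cos\Omega t\,dt\le\int\big(\tfrac k2u-\dot u\big)\,\mathbf y\cdot\mathbf e\,dt\le\|\mathbf y\|\sqrt{\|\dot u\|^2+\tfrac{k^2}4\|u\|^2}.$$

We use two test functions:

| u(t) | Support | ∫u cos Ωt dt | ‖u̇‖² | ‖u‖² |
|---|---|---|---|---|
| 1 + cos Ωt | [−π/Ω, π/Ω] | π/Ω | πΩ | 3π/Ω |
| cos Ωt | [−π/(2Ω), π/(2Ω)] | π/(2Ω) | πΩ/2 | π/(2Ω) |

They yield the two terms of Eq. (6). The argument uses **y** only inside the window and does not depend on its earlier value. The bounds from disjoint windows therefore add in a pulse train.

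**Attaining pulses.** For a rectangular pulse, ‖**n**_⊥‖² = π/(2Ω). The Fourier-transformed equation for **y** gives ‖**y**‖ ≤ (2/k)‖**n**_⊥‖, which proves the bound on L_rect.

For the composite pulse, the rotation angle θ runs through 0 → −π/3 → 4π/3 → π at speed Ω. The vector **n**_⊥ has a fixed direction and signed length sin θ. Its time integral r satisfies

$$\Omega r=\cos\theta-1,\qquad-\cos\theta,\qquad1+\cos\theta$$

on the three segments, respectively. In particular, r vanishes at both ends. This also cancels the first-order inversion error from a common detuning.

In Fourier space, ŷ(ν) = iν r̂(ν)/(iν + k/2). Therefore

$$\|\mathbf y\|^2\le\|r\|^2=\frac1{\Omega^3}\Big[2\!\int_0^{\pi/3}\!(1-\cos\theta)^2d\theta+\int_{-\pi/3}^{4\pi/3}\!\cos^2\theta\,d\theta\Big]=\frac{11\pi/6-3\sqrt3/2}{\Omega^3}.$$

This proves the bound on L_comp.

Finally, put x = k²/Ω². The ratios of the two upper bounds to the first term of Eq. (6) are at most 1.0064(1 + 3x/4) and 3/2 + 2/x. Using the first for x ≤ 2 and the second for x ≥ 2 gives the factor 2.52.

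### RF sensing

**Bound on the slope.** Remove the factor e^{−k_Tt} from Eq. (2). The remaining generator preserves positivity, and both it and its adjoint map the identity to −kP_S ≤ 0. Forward and backward evolution therefore preserve the operator interval [0, 1].

This interval contains both X_t = (2/w)e^{k_Tt}ρ(t) and the readout M_t evolved backward from T. Differentiating the evolution gives

$$\partial_b{\rm tr}[M\rho(T)]=\frac w2\gamma e^{-k_TT}\int_0^T\cos\omega t\;{\rm tr}\big(-iS_z[X_t,M_t]\big)\,dt .$$

In operator norm, ‖[X_t, M_t]‖ = ‖[X_t − ½, M_t − ½]‖ ≤ ½. The trace norm of S_z is 2. The trace in the integrand thus has modulus at most one, which proves Eq. (9).

For the echo, f is the sign of cos ωt, so Φ = γb∫|cos ωt|dt. With ideal pulses in the reference case, the first pulse creates only the orders 0 and ±2. Equation (8) is then the entire b-dependent signal. Its maximum slope is e^{−ΓT} times the right-hand side of Eq. (9).

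Maximizing over T for ω ≫ λ gives the ratio k_T/λ. A spin-selective echo has the same prefactor and, for Γ = 0, the decay rate k_T + k/4. This gives the comparison in the text.

**Feedback protocol.** The parallel mixture is an equal mixture of T_x and T_y. A π/2 pulse about x sends T_y to T_z, which recombines. Repeating until no burst occurs prepares T_x.

Under π pulses about x, the state at echo times is cos θ T_x + sin θ T_y. The angle grows at the rate g = 2γb/π − g₀, where g₀ is a known offset set by the pulse phases. We consider local estimation at small nonzero g, taking the fast-recombination limit first.

Let the pair evolve to age t*. After each further interval h, a multiple of the RF period, rotate it about x by an angle α with cos α = t*/(t* + h). The resulting T_z component recombines and produces a burst. If no burst occurs, tan θ is multiplied by cos α. Restart after any burst.

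Before each check, θ = g(t* + h) + O(g³). The burst probability is therefore g²h(2t* + h) + O(g⁴). As g → 0, each check supplies Fisher information 4h(2t* + h) about g.

Spontaneous bursts occur at the state-independent rate λ and are distinguished by their timing. The mean pair lifetime is 1/λ, and the mean number of checks per pair is e^{−λt*}/(e^{λh} − 1). The information rate is thus

$$\frac{4\lambda h(2t^*+h)e^{-\lambda t^*}}{e^{\lambda h}-1}.$$

For t* = 1/λ and λh → 0, it tends to 8/(eλ). Multiplying by (2γ/π)² gives Eq. (10).

For comparison, an ideal single-spin echo gives (2γ/π)²Te^{−ΓT} per unit time. Its maximum is (2γ/π)²/(eΓ).

**Ultimate limit.** We use the following result [23–25]. Consider a Lindblad evolution with signal Hamiltonian bG(t) and jump operators L_i. Suppose a Hermitian matrix 𝔥(t) satisfies G + Σ𝔥_{ij}L_i†L_j = 0. Then every adaptive protocol, with arbitrary ancillas, obeys

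$$F\le4\int\Big\|\sum_{ij}(\mathfrak h^2)_{ij}L_i^\dagger L_j\Big\|\,dt .$$

Here G = aS_z with a = γ cos ωt. For the jumps (√Γ/2)σ_x and (√Γ/2)σ_y of each spin, choose 𝔥_xy = −𝔥_yx = ia/λ. For the loss jump at rate k_T from a basis state with S_z = m, choose the diagonal entry −am/λ. Set all other entries to zero.

The sum Σ𝔥_{ij}L_i†L_j equals −a(Γ + k_T)S_z/λ = −G, as required. The norm in the bound is ‖a²(Γ + k_TS_z²)/λ²‖ = a²/λ. Averaging over RF periods gives F/t ≤ 2γ²/λ.

### Paramagnetic ion sensing

**Ultimate limit.** We use classical simulation [26]. The relaxation term in Eq. (2) consists of four Poisson streams of Pauli kicks with total rate Γ. Given their times and types, all remaining dynamics and measurements are independent of Γ. The kick record has Fisher information t/Γ, and further processing cannot increase it. This proves Eq. (11).

**Burst counting.** Without microwaves, a parallel state is left at rate λ. In the fast-recombination limit, each departure produces one burst of negligible duration. Bursts therefore form a Poisson process of rate λ.

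Within a burst, photon detection competes with trapping in T₊ or T₋. The detected photon number is geometric with mean n, so a burst is visible with probability q = n/(1 + n). Visible bursts have rate qλ, and their sizes are independent of Γ. Their Fisher information is qt/λ, which is Eq. (12).

**Total counts.** Let bright periods B be exponential with rate c and have detected count rate I. Dark periods Y are exponential with rate λ. Then p = c/(c + λ) and R = I(1 − p), so ∂_ΓR = Rp/λ.

Let K be the count in one cycle. The renewal–reward central limit theorem gives the variance of the total count per unit time as

$$\frac{{\rm Var}[K-R(B+Y)]}{\mathbb E(B+Y)}=\frac{I/c+2R^2/\lambda^2}{1/c+1/\lambda}=R+\frac{2R^2p}\lambda .$$

Dividing t(∂_ΓR)² by this expression gives Eq. (13).

**Pulsed benchmark.** A dark interval τ gives a Poisson count with mean n₀(1 + Ce^{−Γτ}). To leading order in C, the information rate is n₀C²τe^{−2Γτ}, which is at most n₀C²/(2eΓ). The single-spin version of Eq. (11) is a rate of 1/(2Γ). The ratio is n₀C²/e.
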